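\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}

\begin{document}
\title[Base size and composition factors]{The minimal base size for a linear group with restricted composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a completely reducible linear group over a finite field of order $q$ and characteristic $p$, with no composition factor of Lie type in characteristic $p$. We show that $G$ has a base of size $2$ if $q\geq 7$ and its alternating composition factors have degree at most $q$. More generally, for all $q$ and $k$ we decide whether a bound on these degrees forces a base of size $k$, and we find the best such bound whenever there is one. This extends the theorem of Halasi and Mar\'oti on $p$-solvable groups. We also give a sharp bound that allows composition factors of Lie type in characteristic $p$.
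\end{abstract}
\maketitle

\section{Introduction}

A base for a finite permutation group $H$ is a sequence of points fixed by no non-identity element of $H$, and $b(H)$ is the least length of a base. We study this invariant for a completely reducible group $G\leq GL(V)$ acting on a finite vector space $V$ over $\FF q$, a field of characteristic $p$. For irreducible $G$ the affine group $VG$ is primitive, and $b(VG)=b(G)+1$.

Seress \cite{Se1} proved that $b(G)\leq 3$ for solvable $G$. Dolfi \cite{Do2} and Vdovin \cite{Vd} obtained $b(G)\leq 2$ for solvable $p'$-groups, and Halasi and Podoski \cite{HP} for all $p'$-groups. Following Liebeck and Shalev \cite{LS2}, we call $v_1,\ldots,v_k$ a strong base if only scalars in $G$ fix all the subspaces $\la v_i\ra$. The least such $k$ is denoted by $b^*(G)$; if $G$ contains the scalars, a strong base of non-zero vectors is a base. Halasi and Mar\'oti \cite{HM} showed that a $p$-solvable $G$ satisfies $b^*(G)\leq 2$ for $q\geq5$, and $b^*(G)\leq 3$ for $q\leq 4$.

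A much wider class, considered by Babai, Cameron and P\'alfy \cite{BCP}, is obtained by bounding the degrees of the alternating and classical composition factors. Gluck, Seress and Shalev \cite{GSS} proved that the base size is then bounded, and Liebeck and Shalev \cite{LS1} gave a linear bound with an unspecified constant. Exact values are known for particular families, such as wreath products of general linear groups \cite{FP} and many almost quasisimple groups \cite{FMOW,FOS,Lee}.

Let $\mathrm{Lie}(p)$ be the class of simple groups isomorphic to the derived subgroup of a group of Lie type in characteristic $p$. Put
\[
\mu(q,k)=\begin{cases} q+q^2+\cdots+q^{k-1}&\text{if } q>2,\\ 2^k-5&\text{if } q=2,\end{cases}
\qquad
k_0(q)=\begin{cases}2&\text{if } q\geq 7,\\ 3&\text{if } q=4,5,\\ 4&\text{if } q=2,3.\end{cases}
\]

\begin{thm}\label{main}
Let $G\leq GL(V)$ be completely reducible and let $k\geq k_0(q)$. Suppose that $G$ has no composition factor in $\mathrm{Lie}(p)$, and no composition factor $A_m$ with $m>\mu(q,k)$. Then $b^*(G)\leq k$, and $G$ has at least $(q^k-1)/(q-1)$ regular orbits on $V^k$.
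\end{thm}

In particular, for $q\geq7$ a strong base of size $2$ exists as soon as $G$ has no composition factor in $\mathrm{Lie}(p)$ and no alternating composition factor of degree greater than $q$.

Both $\mu(q,k)$ and $k_0(q)$ are best possible for every $q$ and $k$, even for $b(G)$. If $k<k_0(q)$, there are irreducible groups with $b(G)>k$ that have no alternating composition factor and none in $\mathrm{Lie}(p)$. The examples are in Section \ref{sharp}. Three of these excluded pairs $(q,k)$ occur in \cite{HM}, and for them we prove the following.

\begin{thm}\label{small}
Let $(q,k)$ be $(2,3)$, $(3,3)$ or $(5,2)$. Suppose that the completely reducible group $G\leq GL(V)$ does not involve $PSL_k(q)$, and has no composition factor in $\mathrm{Lie}(p)$ or isomorphic to $O_8^+(2)$. Then $b^*(G)\leq k$.
\end{thm}

The base size theorem of \cite{HM} is a special case of these two results. For $p\geq5$ the group $PSL_2(p)$ is involved in $A_{p+1}$ and in every member of $\mathrm{Lie}(p)$, and $PSL_2(5)$ is involved in $O_8^+(2)$. So we also obtain the following.

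\begin{cor}
If $p\geq5$ and the completely reducible group $G\leq GL(V)$ does not involve $PSL_2(p)$, then $b^*(G)\leq2$.
\end{cor}

Our last result gives a bound for every completely reducible group.

\begin{thm}\label{general}
Let $G\leq GL(V)$ be completely reducible and let $k\geq7$. Suppose that $G$ has no composition factor $A_m$ with $m>\mu(q,k)$, and no classical composition factor in characteristic $p$ with natural module of dimension at least $k$. Then $b^*(G)\leq k$.
\end{thm}

Both restrictions on the composition factors are again sharp. We do not claim that the constant $7$, or the hypothesis of Theorem \ref{small}, is optimal.

The order of our reductions is that of \cite{HP} and \cite{HM}. Two new features are needed. First, we carry through the induction a base whose span does not admit the special linear group. Second, restrictions on composition factors do not pass to the stabilizer of a block of imprimitivity, so we work with a group together with an overgroup normalizing it. The proofs depend on the classification of finite simple groups and on published tables of base sizes, but on no new machine computation.

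\section{Preliminaries}

Throughout, $V\neq0$ and $Z$ is the group of scalars. A point is a subspace of dimension $1$. For $X\leq GL(V)$ and a subspace $U$, we write $C_X(U)$ for the pointwise stabilizer of $U$, and $X^U$ for the group induced on $U$ by its setwise stabilizer. Names of simple groups, and facts about their subgroups, classes and characters, are taken from \cite{Atlas,MAtlas}.

Let $k\geq2$, with $k\geq 3$ if $q\leq4$, and put $n_k=(q^k-1)/(q-1)$. Call a subgroup of $GL_k(q)$ \emph{large} if it contains $SL_k(q)$, or if $(q,k)=(2,4)$ and it is isomorphic to $A_7$. A large group contains a perfect, absolutely irreducible subgroup that is transitive on non-zero vectors.

\begin{lem}\label{index}
A subgroup of $GL_k(q)$ that contains the scalars and is not large has index at least $n_k$, except that for $(q,k)=(5,2)$ the bound is $5$.
\end{lem}
\begin{proof}
The only proper subgroups of $PSL_k(q)$ of index less than $n_k$ are $A_7<PSL_4(2)$ and, for $k=2$ and $q=5,7,9,11$, the groups $A_4,S_4,A_5,A_5$ respectively; see \cite[Table 5.2.A]{KL} and \cite{Atlas}. The last three are self-normalizing in $PGL_2(q)$, where they have index $14$, $12$ and $22$.
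\end{proof}

Let $Z\leq G\nor M\leq GL(V)$. A subspace $U\neq0$ is \emph{$k$-good} for $(G,M)$ if $C_G(U)=1$ and either $\dim U<k$, or $\dim U=k$ and $M^U$ is not large. If such a subspace exists we call the pair $(G,M)$ $k$-good. We call $M$ $k$-good if $(M,M)$ is. Being $k$-good is preserved by increasing $k$ and by decreasing $G$ and $M$. Note that $U$ is $k$-good if $C_G(U)=1$, $\dim U\leq k$ and $M^U$ is intransitive on non-zero vectors.

The group $GL_k(q)$ acts on $V^k$ on the right, commuting with $M$. Hence it acts on the set $\Omega(G,M)$ of those $M$-orbits on $V^k\setminus\{0\}$ which consist of bases for $G$. If the entries of $\bv$ form a basis of $U$, then the stabilizer of the orbit $M\bv$ is $M^U$, written in this basis. If they are dependent, then the stabilizer is reducible. Thus \emph{$(G,M)$ is $k$-good if and only if some element of $\Omega(G,M)$ has a stabilizer that is not large.}

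\section{Strong bases inside a subspace}

The following theorem takes the place of the results on $p$-solvable groups of dimension $2$ and $3$ in \cite[Section 3]{HM}.

\begin{thm}\label{basis}
Let $\dim U\geq2$ and let $X\leq GL(U)$ contain the scalars but not $SL(U)$. Then some basis of $U$ is a strong base for $X$.
\end{thm}
\begin{proof}
This is trivial for $q=2$. Let $q>2$, and let $X$ be a counterexample of least dimension. Call a hyperplane $W$ an \emph{axis} if $X$ contains all transvections that fix $W$ pointwise.

Let $W$ be a hyperplane, and suppose that $\dim W=1$ or $X^W\not\geq SL(W)$. We claim that $W$ is an axis. Some basis of $W$ is a strong base for $X^W$. As it cannot be extended to a basis that is a strong base for $X$, every point outside $W$ has non-trivial stabilizer in $C_X(W)$. These points form an affine space on which $C_X(W)$ acts by maps $w\mapsto\alpha w+t$. Let $\lambda$ generate the group of ratios $\alpha$, and put the origin at the fixed point of a map of ratio $\lambda$. Then the vectors $t$ form an $\FF p(\lambda)$-subspace $T$, and each fixed point $t/(1-\alpha)$ lies in $T$. So $T=W$, proving the claim.

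Not every hyperplane is an axis, since $X\not\geq SL(U)$. Hence $\dim U\geq3$. If there is no axis, then $X^W\geq SL(W)$ for all $W$. In that case $X$ is transitive on points, hence on hyperplanes, and hence $2$-transitive on points. By the theorem of Cameron and Kantor \cite{CK} this forces $X\geq SL(U)$, as $q>2$.

So there is an axis. If $W$ and $W'$ are distinct axes, the transvections belonging to $W$ move $W'$ to all hyperplanes through $W\cap W'$ other than $W$. The axes are therefore exactly the hyperplanes containing some $X$-invariant subspace $Y$ with $0\neq Y\neq U$. If $W\not\geq Y$, then $X^W\geq SL(W)$ stabilizes $Y\cap W$, so $Y\cap W=0$. Thus $Y$ is a point fixed by $X$. Any basis whose sum spans $Y$ is now a strong base, a contradiction.
\end{proof}

\begin{cor}\label{strong}
A $k$-good subspace for $(G,M)$ is spanned by $k$ non-zero vectors that form a strong base for $G$. Conversely, if $q\geq5$ and $b^*(M)\leq2$, then $M$ is $2$-good.
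\end{cor}
\begin{proof}
If $\dim U=k$, apply Theorem \ref{basis} to $G^U$. If $\dim U<k$, take a basis together with its sum, repeated as necessary. An element of $G$ that is scalar on $U$ is scalar on $V$, because $Z\leq G$ and $C_G(U)=1$. The converse holds because $SL_2(q)$ contains non-scalar diagonal matrices.
\end{proof}

\section{First reductions}

Let $Z\leq G\nor M\leq GL(V)$ with $M$ completely reducible. Call $(G,M)$ \emph{$k$-admissible} if $G$ has no composition factor $A_m$ with $m>\mu(q,k)$ and one of the following holds.
\begin{itemize}
\item[(a)] $k\geq k_0(q)$ and $G$ has no composition factor in $\mathrm{Lie}(p)$.
\item[(b)] $(q,k)$ is $(2,3)$, $(3,3)$ or $(5,2)$, the group $M$ does not involve $PSL_k(q)$, and $G$ has no composition factor in $\mathrm{Lie}(p)$ or isomorphic to $O_8^+(2)$.
\item[(c)] $k\geq7$ and $G$ has no classical composition factor in characteristic $p$ with natural module of dimension at least $k$.
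\end{itemize}

\begin{thm}\label{pairs}
Every $k$-admissible pair is $k$-good.
\end{thm}

Theorems \ref{main}, \ref{small} and \ref{general} follow by applying this to $(GZ,GZ)$ and using Corollary \ref{strong}. The number of regular orbits comes from Lemma \ref{index}. In Theorem \ref{small} the condition on alternating factors is automatic, since $A_{n_k}$ involves $PSL_k(q)$ and $A_5,A_6\in\mathrm{Lie}(2)$.

We prove Theorem \ref{pairs} by induction on $\dim V$, for all $q$ and $k$ at once. If $G=Z$ then any point is good, so assume that $G\neq Z$.

Suppose that $V=V_1\oplus V_2$ with both summands non-zero and $M$-invariant. By induction there are $\bv_i\in V_i^k$ spanning good subspaces for $(G^{V_i},M^{V_i})$. Then $\bv_1+\bv_2$ is a base for $G$. The stabilizer in $GL_k(q)$ of its $M$-orbit also stabilizes $M\bv_1$, so it is not large. We may therefore assume that $M$ is irreducible.

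\section{Imprimitive groups}

Suppose that $V=V_1\oplus\cdots\oplus V_t$, where $t\geq2$ and $M$ permutes the summands primitively. Choose $g_i\in M$ with $g_iV_1=V_i$, and let $B\nor M$ be the kernel of the action of $G$ on the summands. We colour the summands by orbits of bases, as is usual for wreath products (see \cite{BC,FP}).

The group $M^{V_1}$ is irreducible, and every composition factor of $B^{V_1}$ is one of $G$. So $(B^{V_1},M^{V_1})$ is admissible. By induction, $GL_k(q)$ has an orbit $\Delta$ on $\Omega(B^{V_1},M^{V_1})$ whose stabilizers are not large.

Let $D$ be the least number of colours in a colouring of $\{1,\ldots,t\}$ preserved by no non-identity element of $G/B$. By results of Seress \cite{Se2} and Dolfi \cite[Lemma 1]{Do1}, four colours suffice for any primitive group not containing $A_t$. Since $G/B$ is normal in a primitive group, either $D\leq4$, or $D\leq t$ and $A_t$ is a non-abelian composition factor of $G$. Hence $D<|\Delta|$ by Lemma \ref{index}. (If $(q,k)=(5,2)$, recall that $A_5$ is excluded.)

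There is a $D$-subset $\Sigma$ of $\Delta$ whose stabilizer is not large. Indeed, $SL_k(q)$ acts non-trivially on $\Delta$, so it moves some $D$-subset. This suffices unless $(q,k)=(2,4)$. In that case $D\leq11$, and each of the eight subgroups $A_7$ has only orbits of length $7$ or at least $15$ on $\Delta$. So at most $8|\Delta|/7$ of the $D$-subsets have large stabilizer, and these have size $7$. As $8|\Delta|/7<\binom{|\Delta|}{7}$, the set $\Sigma$ exists here too.

For a tuple $\bx=\sum_i\bx_i$ with $\bx_i\in V_i^k$, give $i$ the colour $M^{V_1}g_i^{-1}\bx_i$. An element of $M$ moves these colours along with the summands. Choose $\bx$ so that its set of colours is $\Sigma$ and its colouring is preserved by no non-identity element of $G/B$. An element of $G$ fixing $\bx$ lies in $B$. It is then trivial, because each $\bx_i$ is a base for $B^{V_i}$. For $s\in GL_k(q)$ the tuple $\bx s$ has colour set $\Sigma s$. So the stabilizer of $M\bx$ stabilizes $\Sigma$ and is not large. Thus $(G,M)$ is $k$-good.

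\section{Semilinear groups}

From now on $M$ is primitive. Choose $F$ with $Z<F\leq G$ such that $F/Z$ is a minimal normal subgroup of $M/Z$. The $F$-module $V$ is homogeneous, so the centre $K$ of $\operatorname{End}_F(V)$ is a field, and $M$ acts $K$-semilinearly. In this section we suppose that $K\neq\FF q$.

Replacing $G$ and $M$ by $K^\times G$ and $K^\times M$, we may assume that $K^\times\leq G$. Let $G_0$ and $M_0$ be the subgroups of $K$-linear elements. The pair $(G_0,M_0)$ is $k$-admissible over $K$, and it is even $3$-admissible if $(q,k)=(2,4)$. By induction it has a $k$-good $K$-subspace $U$, with $\dim_KU\leq3$ if $(q,k)=(2,4)$. Since $M/M_0$ is cyclic, any perfect group that $M$ induces on an $\FF q$-subspace is already induced by $M_0$.

First let $U$ have a $K$-basis $u_1,\ldots,u_e$ with $e<k$. Write $K=\FF q(\zeta)$ and let $U'$ be the $\FF q$-span of $u_1,\ldots,u_e,\zeta u_1$. An element fixing $u_1$ and $\zeta u_1$ is $K$-linear, so $C_G(U')=1$. If $\dim U'=k$ and $M^{U'}$ were large, then $M_0^{U'}$ would be absolutely irreducible. But the kernel of $K\otimes U'\to U$ is a proper non-zero invariant subspace. So $U'$ is $k$-good.

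Now let $\dim_KU=k$. By Theorem \ref{basis} there is a $K$-basis $u_1,\ldots,u_k$ of $U$ which is a strong base for $M_0^U$. For $c\in K^\times$ let $U_c$ be the $\FF q$-span of $cu_1,u_2,\ldots,u_k$. We count the unsuitable values of $c$, in the manner of \cite[Lemma 6.1]{HP}.

Let $A$ be the subgroup of $G$ fixing $u_2,\ldots,u_k$ and stabilizing $Ku_1$. Then $A\cap G_0=1$, so $A$ embeds in $\operatorname{Gal}(K/\FF q)$. Its subgroup of prime order $r$, if there is one, fixes at most $|K|^{1/r}$ vectors of $Ku_1$. Since $C_G(U_c)\leq A$, we have $C_G(U_c)=1$ for at least
\[
|K|-1-\sum_{r}\bigl(|K|^{1/r}-1\bigr)
\]
values of $c$, where $r$ runs over the primes dividing $[K:\FF q]$. This number is $2$ if $|K|=4$. Otherwise it is at least $(|K|^{1/2}-1)^2>2$.

If $M^{U_c}\geq SL(U_c)$, then $M_0^U$ contains the map that sends $cu_1$ to $u_2$ and $u_2$ to $-cu_1$, and fixes the other $u_i$. The quotient of two such maps, for $c$ and $c'$, is diagonal with first entries $c'/c$ and $c/c'$. It must be scalar, so $c'=\pm c$. This excludes at most two values of $c$, and at most one if $p=2$. Hence some $U_c$ is $k$-good.

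\section{Tensor product decompositions}

We may now assume that $K=\FF q$. Suppose that $F$ is reducible. By \cite[Lemma 4.4.3]{KL} we have $V=V_1\otimes V_2$ with $\dim V_i\geq 2$, and $G\leq G_1\otimes G_2$, $M\leq M_1\otimes M_2$. Here $G_i\nor M_i$ contain the scalars, $M_i$ is irreducible, and $G_i/Z$ and $M_i/Z$ are quotients of $G/Z$ and $M/Z$.

By induction and Corollary \ref{strong}, there are strong bases $v_1,\ldots,v_k$ for $G_1$ and $w_1,\ldots,w_k$ for $G_2$ spanning good subspaces $U_1$ and $U_2$. As in \cite[Lemma 3.3]{LS2}, the vectors $v_i\otimes w_i$ form a base for $G$. Let $U$ be their span, and suppose that $\dim U=k$ and $M^U$ is large. Then all vectors of $U$ are pure tensors, so $U=U_1\otimes w_1$ or $U=v_1\otimes U_2$. Thus $M_1^{U_1}$ or $M_2^{U_2}$ is large, a contradiction.

Hence we may assume that $F$ is absolutely irreducible. In the remaining cases we prove that $M$ itself is $k$-good.

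\section{Groups of symplectic type}

Suppose that $F/Z$ is an elementary abelian $r$-group. Then $r\mid q-1$ and $\dim V=r^e$. By the minimality of $F/Z$ we have $F=ZR$, where $R$ is extraspecial of order $r^{1+2e}$, and of exponent $r$ if $r$ is odd. We show by induction on $e$ that any group $M\geq F$ normalizing such an $F$ is $k$-good in the following cases, which suffice:
\begin{itemize}
\item $q\geq7$ and $k=2$;
\item $q\leq5$ and $k=3$;
\item $(q,k)=(5,2)$ and $M$ does not involve $A_5$.
\end{itemize}
Related constructions of bases appear in \cite[Section 5]{HP}.

Call a non-zero vector \emph{free} if it is not an eigenvector of any element of $F\setminus Z$. A base of $k$ non-zero vectors containing both a free and a non-free vector spans a good subspace.

Let $D\leq F$ be an elementary abelian $r$-group with $D\cap Z=1$, and put $C=C_F(D)$. Then $V$ is the sum of $|D|$ eigenspaces of $D$, which $F/C$ permutes regularly. On each of them $C$ induces an absolutely irreducible group of the same kind as $F$, or just the scalars. Inside an eigenspace, the word \emph{free} refers to this group. The kernel of $C$ on $V_0=C_V(D)$ is $D$, and $C_F(v)=D$ for every free $v\in V_0$. We use the following fact.
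\begin{itemize}
\item[$(*)$] If $g\in M$ centralizes $D$ and $V_0$, then $g$ is trivial on every eigenspace in which it fixes a free vector.
\end{itemize}
Indeed, $[C,g]\leq D$. So on an eigenspace $W$ the element $g$ centralizes $C^W$ modulo scalars. The resulting automorphism of $C^W$ is inner, since the commutator pairing is non-degenerate. By Schur's lemma $g$ acts on $W$ as an element of $C$, and $(*)$ follows.

Say that $M$ has \emph{property} (P) if it has a base $v_1,\ldots,v_k$ of non-zero vectors such that $v_1$ is free and, when $r=2$, there is a free vector $w$ with $\la w\ra$ not $F$-conjugate to $\la v_2\ra$. The last condition holds automatically if $v_2$ is not free.

\begin{lem}\label{step}
Let $e\geq2$, let $D=\la z\ra$ have order $r$, and suppose that $M^{V_0}$ has property {\rm (P)}. Then $M$ has a base of $k$ non-zero vectors that contains a free and a non-free vector. In particular, $M$ is $k$-good and has property {\rm (P)}.
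\end{lem}
\begin{proof}
Choose $t\in F\setminus C$, so that the eigenspaces are $V_i=t^iV_0$ for $0\leq i<r$. Take $v_1,\ldots,v_k$ and $w$ in $V_0$ as in (P). For odd $r$, let $u\in V_0$ be non-zero and not free. Put $x_j=v_j$ for $j\neq2$, and
\[
x_2=v_2+tw\quad(r=2),\qquad x_2=v_2+tv_1+t^2u\quad(r\text{ odd}).
\]

Let $g\in M$ fix every $x_j$. It normalizes $C_F(x_1)=D$, so it permutes the $V_i$ and stabilizes $V_0$. It fixes all $v_j$ and so is trivial on $V_0$. Apart from $V_0$, only $V_1$ contains a free component of $x_2$. Hence $g$ stabilizes $V_1$ and centralizes $z$, and by $(*)$ it is trivial on $V_1$. If $r=2$, then $g=1$.

If $r$ is odd, then $[C,g]\leq C_D(V_1)=1$. So $g$ acts on each $V_i$ as a scalar, and this scalar is $1$ for $i=0,1,2$. The element $[t,g]$ of $F$ is scalar on each $V_i$, so it lies in $ZD$. It is trivial on two of the $V_i$, so $[t,g]=1$. Again $g=1$.

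The vector $x_1$ is fixed by $z$, so it is not free. Suppose that $h\in F$ fixes $\la x_2\ra$. If $h\notin C$, then $h$ permutes the components of $x_2$ transitively up to scalars, contrary to the choice of $w$ or $u$. So $h\in C$. The component in $V_1$ is free, whence $h\in ZD$. As there are at least two non-zero components, $h\in Z$. Thus $x_2$ is free.
\end{proof}

It remains to start the induction.

\emph{Let $r$ be odd and $e=1$.} Write $V_i=\la\delta_i\ra$. For $c\neq0$ the vector $\delta_1+c\delta_2$ is free, while $\delta_0$ is not. If $q=4$, then $\dim V=3=k$ and we extend these two vectors to a basis. Otherwise $q\geq7$, and we show that they form a base for some $c$. An element $g\in M$ fixing both normalizes $D$, and so permutes the $V_i$ by a map $i\mapsto ai$. If $a=1$, then $g=1$ as in the lemma. Otherwise $g$ interchanges $V_1$ and $V_2$, which forces $r=3$. If such elements exist for both $c$ and $c'$, their product is $\operatorname{diag}(1,\lambda,\lambda^{-1})$ with $\lambda=(c/c')^{\pm1}$. Its commutator with $t$ lies in $ZD$, which gives $\lambda^3=1$. So at most three of the $q-1$ values of $c$ fail.

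\emph{Let $r=2$, $q\geq7$ and $e=1$.} Here $M$ is solvable, so $V$ is $2$-good. At most six of the $q+1$ points are non-free. If there is a non-free vector, take it as $v_2$. If there is none, then $F$ has $(q+1)/4\geq2$ orbits on free points. In both cases (P) holds.

\emph{Let $r=2$, $q\in\{3,5\}$ and $k=3$.} For $e=1$ there is nothing to prove. The induction starts at $e=2$ if $q=5$ or $R$ has plus type, and at $e=3$ otherwise. In these cases there is a $D$ of order $4$, with eigenspaces $V_0,\ldots,V_3$, on which $C$ induces either the scalars or $Q_8<GL_2(3)$. All non-zero vectors of $V_i$ are free in $V_i$. Let the non-zero vectors $a,b$ span $V_0$, choose $0\neq w_i\in V_i$, and put
\[
v_1=a+w_2-w_3,\qquad v_2=a,\qquad v_3=b+w_1+w_2+w_3.
\]
An element of $M$ fixing these normalizes $D$, is trivial on $V_0$, and permutes $w_1,w_2,w_3$. It fixes $w_2-w_3$, hence each $w_i$, and so is trivial by $(*)$. An element of $F$ fixing $\la v_1\ra$ preserves a set of three eigenspaces. So it lies in $C$, then in $ZD$, and then in $Z$. Thus $v_1$ is free and $v_2$ is not.

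This leaves $q=3$ and $R=2^{1+4}_-$. Take $|D|=2$ and $0\neq w\in V_1$. By $(*)$ only the identity centralizes $V_0+\la w\ra$. This subspace is $3$-good, as $13\nmid|M|$.

\emph{Let $(q,k)=(5,2)$, with $M$ not involving $A_5$.} For $e\leq2$ the group $M/F\leq S_6$ is solvable, so $M$ is $2$-good by \cite[Theorem 1.1]{HM}. We check (P) for $e=2$. Let $\dim U=2$ and $C_M(U)=1$. Since $q=5$, any non-free vector belongs to an eigenbasis $\delta_0,\ldots,\delta_3$ of some $D$ of order $4$. As above, vectors with exactly three non-zero coordinates are free. So if $\delta_0\in U$ and $U$ has no free vector, then $U=\la\delta_0,\delta_i\ra$ for some $i$. But that subspace is centralized by an involution. Hence $U$ contains a free vector. There are at least $64$ free points and $|F/Z|=16$, so (P) holds.

\section{Tensor powers}

Suppose that $F/Z\cong S^t$, where $S$ is non-abelian simple and $t\geq2$. Then $V=W^{\otimes t}$ and $M$ lies in the central wreath product $H\wr_cS_t$. Here $H$ is the normalizer in $GL(W)$ of an absolutely irreducible quasisimple group with simple quotient $S$. Theorem \ref{quasi} below, whose proof does not use the induction, shows that $H$ is $k$-good. So the next lemma settles this case; compare \cite[Theorem 3.6]{HP}.

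\begin{lem}
If $\dim W\geq2$ and $H\leq GL(W)$ is $k$-good, then so is $H\wr_cS_t$.
\end{lem}
\begin{proof}
It is enough to find a base of size $k$ whose span contains both a non-zero pure tensor and a tensor that is not pure.

Let $t\geq3$. Take a strong base $v_1,\ldots,v_k$ for $H$. By replacing redundant vectors, we may assume that $v_j\notin\la v_1\ra$ for $j\geq2$. For each such $j$, identify $\la v_1,v_j\ra^{\otimes t}$ with the space of multilinear polynomials in $X_1,\ldots,X_t$, writing $1$ for $v_1$ and $X_i$ for $v_j$ in the $i$th factor. Put $x_1=v_1^{\otimes t}$ and $x_j=X_1\cdots X_t+f_j$, with $f_j$ as follows.
\begin{itemize}
\item If $t\geq4$, let $f_j=1+X_1+X_1X_2+X_2X_3+\cdots+X_{t-2}X_{t-1}$.
\item If $t=3$ and $k\geq3$, let $f_2=1+X_1$ and $f_j=1+X_2$ for $j\geq3$.
\item If $t=3$ and $k=2$, let $f_2=1+X_1+\lambda X_2$ with $\lambda\neq0,1$.
\end{itemize}
Then $\deg f_j\leq t-2$, and no non-identity permutation fixes every $f_j$. Also $x_j$ has rank $2$ with respect to each tensor factor.

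Let $(h_1\otimes\cdots\otimes h_t)\sigma$ fix all $x_j$. We may scale the $h_i$ so that they fix $v_1$. Each $h_i$ stabilizes $\la v_1,v_j\ra$, where it acts as $X_i\mapsto\alpha_iX_i+\beta_i$. The terms of degree $t-1$ show that $\beta_i=0$. So $h_i$ fixes every $\la v_j\ra$ and is trivial. Then $\sigma=1$ as well.

Let $t=2$. A $2$-space containing a vector with trivial stabilizer is good, so $H$ has a good subspace $U$ with $\dim U\geq2$. Let $\bv$ be the strong base of Corollary \ref{strong}. There is a $k$-tuple $\bw$ of non-zero vectors spanning $U$ such that no element of $H$ maps $\la w_i\ra$ to $\la v_i\ra$ for all $i$. If $\dim U=k$, this follows from Lemma \ref{index}, since the index of $H^U$ exceeds $(q-1)^{k-1}$. If $\dim U<k$, then $v_k\notin\la v_1\ra$ and we can take $w_k=w_1$.

An element fixing all $v_i\otimes w_i$ cannot interchange the tensor factors, by the choice of $\bw$. It is then scalar on the first factor and hence trivial. Both $\bv$ and $\bw$ span $U$, so the span of these tensors contains a tensor that is not pure.
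\end{proof}

\section{Almost quasisimple groups}

Let $N\leq GL(V)$ be quasisimple and absolutely irreducible, and put $S=N/Z(N)$ and $d=\dim V$. In this section $M$ denotes the normalizer of $N$ in $GL(V)$. The following completes the proof of Theorem \ref{pairs}.

\begin{thm}\label{quasi}
Suppose that $S$ is permitted as a composition factor of $G$ in a $k$-admissible pair, and in case {\rm (b)} that $S$ does not involve $PSL_k(q)$. Then $M$ is $k$-good.
\end{thm}

If $S\in\mathrm{Lie}(p)$, then we are in case (c). By \cite[Theorem 1]{LL}, either $b(M)\leq6$ or $V$ is the natural module for an alternating or classical group. In the latter case $d<k$. So assume from now on that $S\notin\mathrm{Lie}(p)$.

The group $M/N$ is solvable. So if $C_M(U)=1$, $\dim U=k$ and $M^U$ is large, then $N$ has a subgroup $L\cong SL_k(q)$ acting naturally on $U$ (or $L\cong A_7$, if $(q,k)=(2,4)$). In particular, if $p\nmid|M|$ then $M$ is $2$-good, or $3$-good for $q\leq4$, by \cite[Theorem 1.1]{HP}.

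\begin{lem}\label{regular}
If $|\operatorname{Out}(S)|\leq2$ and $N$ has a regular orbit on $V$, then $b^*(M)\leq2$.
\end{lem}
\begin{proof}
The group $M/N$ is abelian. So if $C_N(v)=1$, the stabilizer of $\la v\ra$ in $M/Z$ is abelian. By Zenkov's theorem \cite{Ze}, an abelian subgroup of a group with trivial Fitting subgroup meets one of its conjugates trivially.
\end{proof}

\begin{lem}\label{subfield}
Let $q=q_0^f$ with $f\geq2$, and let $V=V_0\otimes\FF q$ for an $\FF{q_0}$-space $V_0$. If $\FF{q_0}^\times\leq M_0\leq GL(V_0)$ and $b(M_0)\leq1+(k-1)f$, then $ZM_0$ is $k$-good.
\end{lem}
\begin{proof}
Let $x_1\neq0$ be the first vector of a base for $M_0$. Combine the other vectors, $f$ at a time, into $x_2,\ldots,x_k$, using a basis of $\FF q$ over $\FF{q_0}$ as coefficients. An element of $ZM_0$ fixing $x_1$ lies in $M_0$, so the $x_i$ form a base. If they are independent, their span contains both points defined over $\FF{q_0}$ and points that are not. So the span is good.
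\end{proof}

\begin{lem}\label{deleted}
Let $N=A_m$ act on the fully deleted permutation module, where $7\leq m\leq\mu(q,k)$ and $(m,p)\neq(8,2)$. Then $M=Z\times S_m$ is $k$-good.
\end{lem}
\begin{proof}
Write $q=p^f$ and $e=1+(k-1)f$, so that $m\leq\mu(p,e)$. We construct an $m$-subset $A$ of $\FF p^e$ with sum $0$ that is preserved by no non-identity map $a\mapsto\lambda a+t$. The $e$ coordinate functions on $A$ then give a base for $\FF p^\times\times S_m$ on the deleted module over $\FF p$.

Let $p$ be odd and put $Q=p^{e-1}$, so that $m<3Q/2$ and $Q\geq7$. We can write $m-1=m_0+m_1$ with $2\leq m_i\leq Q$ for three consecutive values of $m_1$. Choose one with $m_1\not\equiv0,-1\pmod p$. Take $A_i\subset\FF p^{e-1}$ of size $m_i$. If $m_0=m_1$, then $m_0\leq Q-2$ and we can arrange that $A_1$ is not a translate of $-A_0$. Put
\[
A=(\{0\}\times A_0)\cup(\{1\}\times A_1)\cup\{(-m_1,z)\},
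\]
with $z$ chosen to make the sum $0$. A map $a\mapsto\lambda a+t$ preserving $A$ fixes the last point. It cannot interchange the other two parts, so it is the identity.

Let $p=2$. If $m$ is odd, any $m$-subset has a translate that will do. Let $m$ be even. Passing to the complement if necessary, we may assume that $6\leq m\leq2^{e-1}$, and that $e\geq5$ if $m=8$. Choose $A_0,A_1\subset\FF 2^{e-1}$ of sizes $m-4$ and $4$ with the same non-zero sum. If $m=8$, choose them not to be translates of each other. No non-zero translation preserves $A_1$, so $A=(\{0\}\times A_0)\cup(\{1\}\times A_1)$ is as required.

If $f\geq2$, apply Lemma \ref{subfield}. Let $f=1$, so that $b(M)\leq k$. For $(q,k)\neq(2,4)$ the group $SL_k(q)$ has no faithful action on fewer than $n_k$ points, so $L$ cannot exist. For $(q,k)=(2,4)$ we have $m\leq11$, and a subgroup $A_7$ of $A_m$ has only composition factors of dimensions $1$ and $6$ on $V$. Again $L$ cannot exist.
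\end{proof}

We exclude the modules of Lemma \ref{deleted} from now on, and we assume that $p$ divides $|M|$. In cases (a) and (c) it is then enough to take $k=k_0(q)$.

\subsection*{Known base sizes}
Suppose first that $V$ cannot be written over a proper subfield.

\emph{Let $S$ be of Lie type}; this includes $A_5$, $A_6$ and $A_8$. We use the following consequences of Lee's classification \cite[Theorem 1.1, Corollary 1.2 and Tables 1.1, 1.2]{Lee}.
\begin{itemize}
\item[(L1)] We have $b(M)\leq3$ unless $(S,d,q)=(O_8^+(2),8,3)$, when $b(M)=4$. If $q\neq3$, then $b(M)\leq2$ unless $(S,d,q)$ is $(U_4(3),6,4)$ or $(O_8^+(2),8,5)$. These statements hold over every field.
\item[(L2)] Suppose that $q\geq7$, that $|PSL_2(q)|$ divides $|S|$ and that $b(M)=2$. Then either $(S,d,q)=(L_3(4),4,9)$, or $q=7$ and $(S,d)$ is one of
\begin{gather*}
(L_3(4),6),\ (U_3(3),6),\ (U_4(3),6),\ (Sp_6(2),7),\ (Sp_6(2),8),\\
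(O_8^+(2),8),\ (G_2(4),12),\ (PSp_6(3),13),\ (PSp_6(3),14).
\end{gather*}
In the case $(G_2(4),12)$ the group $N$ has a regular orbit.
\end{itemize}
(The pair $(Sp_6(2),7)$ is not displayed for $q=7$ in Table 1.2 of the arXiv version of \cite{Lee}. We include it because $|M|>|V|$; Theorem 1.1 there gives $b(M)=2$.)

\emph{Let $S$ be sporadic, or $A_m$ with $m=7$ or $m\geq9$.} Then $|\operatorname{Out}(S)|\leq2$ and $V$ is an irreducible $\FF pN$-module. We use \cite[Theorem 1.1]{FMOW}, and \cite[Theorem 1.1]{FOS} together with the base sizes recorded after \cite[Corollary 1.2]{FOS}.
\begin{itemize}
\item[(S1)] Either $b(N)\leq2$, or $Z\leq N$ and $b(M)=3$.
\item[(S2)] Suppose that $q\geq4$ and $N$ has no regular orbit. If $q=4$, then $N$ is $3.A_7$, $J_2$, $3.J_3$, $3.Suz$ (with $b(N)=2$) or $3.M_{22}$ (with $d=6$). If $q=5$, then $S$ is $A_9$, $A_{10}$, $J_2$ or $Co_1$. If $q\geq7$, then $(N,d,q)$ is one of
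\begin{gather*}
(2.A_7,4,7),\ (3.A_7,6,7),\ (2.A_7,4,9),\ (3.A_7,3,25),\\
(2.J_2,6,9),\ (6.Suz,12,7),\ (6.Suz,12,13),\ (2.Co_1,24,7).
\end{gather*}
In the first two of these cases $b(M)=2$.
\end{itemize}
In (S1) we always have $b(M)\leq3$. Indeed, the stabilizer in $M$ of a base for $N$ embeds in $M/N$. So it is cyclic or an abelian $p'$-group, and it has a regular orbit on $V$.

\subsection*{Modules defined over a subfield}
Let $V=V_0\otimes\FF q$, where $V_0$ is defined over a minimal subfield $\FF{q_0}\neq\FF q$. By the Noether--Deuring theorem $M=ZM_0$, where $M_0$ is the normalizer of $N$ in $GL(V_0)$. By (L1) and (S1), Lemma \ref{subfield} applies unless $S=O_8^+(2)$, $d=8$ and $(q,k)=(9,2)$.

In that case $M_0=W(E_8)$ and $b(M)=2$. Let $U$ be spanned by a base, and suppose that $L\cong SL_2(9)$ exists. The Galois conjugate $\overline U$ is not isomorphic to $U$ as an $L$-module. So $U\oplus\overline U=U_0\otimes\FF 9$ for a $4$-space $U_0\leq V_0$ on whose non-zero vectors $L$ is transitive. Hence $U_0$ is one of the $2240$ totally singular $4$-spaces. Its stabilizer in $M_0$ acts faithfully on it and has order at least $|W(E_8)|/2240=2^8\cdot3^5\cdot5$. This order divides $\gcd(|W(E_8)|,|GL_4(3)|)=2^9\cdot3^5\cdot5$. So $GL_4(3)$ has a subgroup of index $39$ or $78$. This is impossible, since $L_4(3)$ has no proper subgroup of index dividing $78$.

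From now on $V$ cannot be written over a proper subfield. By Lemma \ref{regular}, for the sporadic and alternating groups above we may assume that $N$ has no regular orbit.

\subsection*{Fields of order at most $5$}
In case (b) the subgroup $L$ cannot exist, so we only need $b(M)\leq k$. This follows from (L1) and (S1). For $q=5$, note that the groups $O_8^+(2)$, $A_m$ and the sporadic groups all involve $A_5$.

Now let $k=k_0(q)$. If $q\leq3$, then $b(M)<4$ unless $S=O_8^+(2)$ and $q=3$. In that case $b(M)=4$, and $L$ does not exist because $13\nmid|S|$. If $q=5$, then $b(M)\leq3$, and $31\nmid|S|$ whenever $b(M)=3$. If $q=4$, then $b(M)\leq3$. The groups $3.A_7$, $J_2$ and $3.J_3$ contain no $SL_3(4)$, and for $N=3.Suz$ we have $M=N$ and $b(M)=2$. Two cases with $q=4$ and $d=6$ remain. In both, $N$ preserves a non-degenerate Hermitian form.

\emph{Let $N=3.M_{22}$.} Then $M=N$. The maximal subgroup $L_2(11)$ of $S$ has composition factors of dimensions $1$ and $5$, so it fixes a vector $x\neq0$, and $C_M(x)\cong L_2(11)$. By (L1) this group has a base of size $2$ on its $5$-dimensional factor, hence on $V$. So $M$ has a base of size $3$ containing $x$. Its span is good, since a vector stabilizer in $SL_3(4)$ has order $960>|L_2(11)|$.

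\emph{Let $N=3.U_4(3)$.} It has a maximal subgroup $3^5{:}A_6$, which is monomial with respect to an orthonormal basis $\delta_1,\ldots,\delta_6$. The stabilizer of $\la\delta_6\ra$ in $N$ contains $3^5{:}A_5$, and this lies in no other maximal subgroup of $N$. So the stabilizer of $\la\delta_6\ra$ in $M$ normalizes the diagonal group $3^5$ and is monomial. Let $(a_i:b_i)$, for $1\leq i\leq5$, be the five points of the projective line over $\FF4$. Then $\delta_6$, $\sum a_i\delta_i$, $\sum b_i\delta_i$ is a base. Its span contains both isotropic and non-isotropic non-zero vectors, so it is good.

\subsection*{Fields of order at least $7$}
Here $k=2$, and only the cases listed in (L2) and (S2) need attention.

\emph{Let $q=7$ and $d\leq8$.} We have $b(M)=2$; suppose that $L$ exists. In all these cases the Brauer character of $N$ takes values in $\mathbb Q(\sqrt{-3})$. On a suitable element of order $8$, the irreducible Brauer characters of $SL_2(7)$ of degrees $1,\ldots,7$ take the values $1,\sqrt2,1,0,-1,-\sqrt2,-1$. So the factors of dimensions $2$ and $6$ occur equally often in $V$. Hence $d=8$ and $U$ occurs exactly once. The modules with $d=8$ are orthogonal, and $U$ is totally singular since $L$ preserves no non-zero quadratic form on it. But then $V/U^\perp\cong U$ is a second occurrence, a contradiction.

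\emph{Let $q=7$ and $S=G_2(4)$ or $PSp_6(3)$.} Lemma \ref{regular} deals with $G_2(4)$. For $PSp_6(3)$ we have $b(M)=2$. If $L$ existed, then $SL_2(7)$ would embed in $Sp_6(3)$. But its faithful representations over $\FF3$ have dimension at least $8$.

\emph{Let $N=6.Suz$ or $2.Co_1$.} Then $M=ZN$. In the first case the maximal subgroup $U_5(2)$ of $S$ has summands of dimensions $1$ and $11$. It has a regular orbit on the larger one, by \cite[Corollary 1.2]{Lee}. So $M$ has a base $x,y$ with $C_M(x)\cong U_5(2)$. This is a $p'$-group, so $L$ cannot exist. In the second case let $x$ be the image of a Leech lattice vector of norm $6$. Then $C_M(x)\cong Co_3$ has a regular orbit on $x^\perp$, by \cite[Theorem 1.1]{FMOW}. The resulting base spans a subspace that is not totally singular, and so is good.

\emph{Let $N=3.A_7$ with $q=25$, or $N=2.A_7$ or $2.J_2$ with $q=9$.} Again $M=ZN$. The group $A_7$ has $526$ subgroups of prime order. If $q=25$ and $d=3$, each of them acts as scalars on at most one of the $651$ subspaces of dimension $2$. So $b(M)\leq2$, and $L$ cannot exist because of its order.

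For $q=9$ we count pairs of points. If $\alpha$ conjugates of $g$ generate $S$, then the eigenspaces of $g$ have codimension at least $d/\alpha$. For $A_7$ we may take $\alpha=3$, by \cite[Lemma 6.1]{GS}. So a subgroup of prime order fixes at most $20$ of the $820$ points, and $526\cdot20^2<820^2$. For $J_2$, by \cite[Theorem 1.3]{FMOW}, we may take $\alpha\leq4$ for the classes 2A, 2B and 3A, and $\alpha=2$ for the other elements of prime order. The first three classes give $3115$ subgroups, each fixing at most $830$ of the $66430$ points. The other $29856$ subgroups each fix at most $182$ points. We have
\[
3115\cdot830^2+29856\cdot182^2<66430^2.
\]
In both cases $b^*(M)\leq2$, and Corollary \ref{strong} applies.

\emph{Let $(S,d,q)=(L_3(4),4,9)$.} Here $N\leq SU_4(3)$ and $M/Z\leq L_3(4).2_2$. Let $P\cong3^2$ be a Sylow $3$-subgroup of $N$, and let $x\neq0$ be an isotropic vector fixed by $P$. The stabilizer of $\la x\ra$ in $SU_4(3)$ is solvable. Every solvable subgroup of $S$ containing $P$ lies in $N_S(P)=3^2{:}Q_8$, whose index $280$ is the number of isotropic points. So $N_S(P)$ is the stabilizer of $\la x\ra$ in $S$. It is transitive on $P\setminus\{1\}$.

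A $3$-group of isometries of $x^\perp/\la x\ra$ has order at most $3$, and so does the group of unitary transvections with centre $\la x\ra$. By transitivity, $P$ is therefore trivial on $x^\perp/\la x\ra$ and faithful on $x^\perp$. So each of its four subgroups of order $3$ centralizes just one of the $2$-spaces $U$ with $x\in U<x^\perp$. Six of these $2$-spaces are not totally isotropic. Choose such a $U$ on which $P$ is faithful. The groups $P$ and $C_M(U)$ normalize each other and meet trivially, so they commute. As $P$ is self-centralizing in $L_3(4).2_2$, we get $C_M(U)=1$. Finally, $U$ contains both isotropic and non-isotropic points, so it is good.

This proves Theorem \ref{quasi}. \qed

\section{Sharpness of the bounds}\label{sharp}

We use the fact that $H\wr S_t$, acting on $t$ copies of $V$, has a base of size $k$ only if $H$ has at least $t$ regular orbits on $V^k$.

\subsection*{The bounds on composition factors}
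Let $q>2$ and $m=\mu(q,k)+1=n_k$. A $k$-tuple is a base for $GL_1(q)\wr S_m$ exactly when its $m$ rows of coordinates span distinct points of $\FF q^k$. There is just one orbit of such tuples. So the irreducible group $(GL_1(q)\wr S_m)\wr S_2$ has no base of size $k$. In the same way $GL_k(q)\wr S_2$ has none, so the bound on dimensions in Theorem \ref{general} is sharp.

Let $q=2$, $k\geq4$ and $m=\mu(2,k)+1=2^k-4$. Consider $S_m$ on the fully deleted permutation module. As in Lemma \ref{deleted}, a base of size $k$ would give an $m$-subset of $\FF2^k$ with sum $0$ that is preserved by no non-zero translation. But the complement of such a subset consists of four vectors with sum $0$. It is thus an affine plane, and is preserved by a non-zero translation.

\subsection*{The value of $k_0(q)$}
The group $W(E_8)$ in dimension $8$ has base size $3$ over $\FF5$ and $4$ over $\FF3$, by \cite[Table 1.1]{Lee}. The solvable group $GU_3(2)<GL_3(4)$ has base size $3$, since every $2$-space is centralized by a reflection or a transvection. The following example settles $q=2$.

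\begin{lem}
Let $V$ be the extended binary Golay code modulo the all-one word. Then $H=M_{24}$ has at most three regular orbits on $V^3$. Consequently the irreducible group $M_{24}\wr S_4<GL_{44}(2)$ has no base of size $3$.
\end{lem}
\begin{proof}
The non-zero vectors of $V$ are $759$ octads and $1288$ complementary pairs of dodecads. We first show that no base $x,y,z$ has an octad in its span. Otherwise we may assume that $x$ is an octad, so that $C_H(x)=2^4{:}A_8$.

Intersection with $x$ maps $V$ onto the space $\overline V$ of even subsets of $x$ modulo complementation, on which $2^4$ acts trivially. Each fibre has $32$ elements. The fibre over a $2$-set contains $16$ octads, and the fibre over a $4$-set contains $8$. Let $J$ be the stabilizer of $\bar y$ and $\bar z$ in $C_H(x)$. It must have a regular orbit on the $32^2$ pairs with images $\bar y,\bar z$.

If $\la\bar y,\bar z\ra$ contains a $2$-set, we may assume that this is $\bar y$. Its stabilizer $S_6$ in $A_8$ has orbits of length at most $20$ on $\overline V$, so $|J|\geq16\cdot36$. But the orbits of $J$ on our pairs have length at most $16\cdot32$.

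So all non-zero elements of $\la\bar y,\bar z\ra$ are $4$-sets. If $\bar y$ and $\bar z$ are dependent, then $|J|\geq16\cdot576>32^2$. If they are independent, then $|J|\geq16\cdot|A_8|/(35\cdot18)=512$. Consider the three $J$-invariant sets of pairs for which $y$, $z$ or $y+z$ is an octad. Each has size $256$, and any two have $64$ elements in common. At most $1024-3\cdot256+3\cdot64=448$ pairs lie in none of them. So again $J$ has no regular orbit.

Since $|H|>|V|^2$, a base $x,y,z$ is independent. Thus $x$, $y$, $z$, $x+y$ and $x+z$ are all of dodecad type. Given $x$, there are $792$ vectors $y$ such that $y$ and $x+y$ have this type. So the number of bases in $V^3$ is at most $1288\cdot792^2$, which is less than $4|H|$.
\end{proof}

\end{document}
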